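\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Cluster}{\textsc{Cluster}}

\title{Overlapping Ball Families for Colorful Matroid and Priority Supplier Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study supplier problems with a constant number $\gamma$ of coverage constraints, or colors. Our first result is a randomized $27$-approximation for colorful matroid supplier over linear matroids. The previous ratio was $O(2^\gamma)$, due to Anegg, Vargas Koch, and Zenklusen, who asked whether a dependence on $\gamma$ is necessary.

Our second result allows every client its own radius. We give a $504$-approximation for colorful priority $k$-supplier that opens at most $k$ facilities and meets every coverage constraint. For general $\gamma$, the known algorithm opens up to $2\gamma-1$ extra facilities. We also obtain an absolute constant when priorities and a linear matroid are both present. The $504$-approximation uses families of balls that may overlap across consecutive radius levels, an idea introduced by Gupta, Moseley, and Zhou for generalized $k$-median. The main new ingredient is a random construction of balls that preserves the coverage of an unknown optimal solution in all colors at once.
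\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{$k$-supplier} problem is one of the basic models of clustering. Its input is a set $C$ of clients, a set $F$ of facilities, a metric $d$ on $C\cup F$, and an integer $k$. We must open a set $S$ of $k$ facilities so that the largest distance $d(j,S)$ from a client to an open facility is small. The problem has a $3$-approximation, and no better ratio is possible unless $P=NP$ \cite{HS86}. When $F=C$ it is called $k$-center.

In the \emph{colorful} version of the problem, the clients belong to $\gamma$ groups and we must serve a prescribed number from each group. Bandyapadhyay et al.\ \cite{BIPV19} introduced colorful $k$-center and gave a $2$-approximation with $k+\gamma-1$ centers. Removing the extra centers took new methods, which led to ratios $4$ \cite{AAKZ22} and $3$ \cite{JSS22} for constant $\gamma$.

These methods have not carried over to two standard generalizations. In \emph{matroid supplier}, the open facilities must be independent in a matroid. With one color there is a $3$-approximation \cite{CN19,HPST19}. With $\gamma$ colors, the best known ratio is $O(2^\gamma)$, for linear matroids, by Anegg, Vargas Koch, and Zenklusen \cite{AVZ22}. They obtain ratio $7$ for a knapsack constraint, and leave open whether the dependence on $\gamma$ can be removed elsewhere. In \emph{priority supplier}, every client has its own radius. With one color there is a $9$-approximation \cite{BCCN21}, which Chekuri and Song \cite{CS24} improved to $1+3\sqrt3$. For general $\gamma$, the latter paper gives a $17$-approximation with $k+2\gamma-1$ facilities. To our knowledge, no approximation with $k$ facilities was known beyond two colors.

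\subsection{Colorful Priority Supplier}

We treat both generalizations in one model. An instance consists of $C$, $F$, and $d$ (distinct points may be at distance zero), a radius $r_j>0$ for each client, and a family $\mathcal I$ of feasible sets of facilities. For each color $c\in[\gamma]$, it has a weight function $w_c:C\to\mathbb Z_{\ge0}$, given in unary, and a requirement $m_c$. The goal is to find $S\in\mathcal I$ and the smallest $\alpha\ge0$ such that
\[
w_c(\{j\in C : d(j,S)\le \alpha r_j\})\ge m_c\qquad\text{for all } c\in[\gamma].
\]
We delete clients whose weights are all zero, and put $N=2+|C|+|F|+\sum_c w_c(C)$. A linear matroid is given by a matrix over $\mathbb Q$ or over a finite field.

\subsection{Our Results}

Our first result answers the question of \cite{AVZ22} for matroids.

\begin{thm}[Colorful Matroid Supplier]\label{thm:matroid}
Suppose that all radii are equal and $\mathcal I$ is a linear matroid. For every fixed $\gamma$, there is a randomized polynomial time $27$-approximation algorithm.
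\end{thm}

Remark \ref{rem:general} extends this to every family $\mathcal I$ covered by the framework of \cite{AVZ22}. Our second result handles arbitrary radii without extra facilities.

\begin{thm}[Colorful Priority Supplier]\label{thm:priority}
For every fixed $\gamma$ and arbitrary radii, there is a randomized polynomial time $504$-approximation algorithm when $\mathcal I=\{S:|S|\le k\}$, and a $3780$-approximation algorithm when $\mathcal I$ is a linear matroid.
\end{thm}

The algorithms succeed with high probability and violate no constraint. The exponent of the running time is polynomial in $\gamma$. We have not optimized the constants, which are far from the lower bound of $3$. In particular, the sharpest bound mentioned in \cite{AVZ22}, namely $8\cdot2^\gamma-9$, is smaller than $27$ for $\gamma=2$, so Theorem \ref{thm:matroid} improves on it from $\gamma=3$ onwards. Randomness and linearity are hard to avoid there: with two colors, recognizing instances of optimum zero already requires solving the exact weight basis problem in the matroid \cite{JSS22,AVZ22}.

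\subsection{Overview of Techniques}

As in \cite{CLLW16,BCCN21,AVZ22}, we replace the metric by a simpler set system. Each client is given a set of nearby facilities, and it counts as served only if one of them is open.

\begin{definition}[Ball System]
A \emph{$q$-fold ball system} consists of $q$ laminar families of subsets of $F$ and a \emph{home} for each client. The home is either empty or a member of one of the families. A set $S$ \emph{serves} a client if $S$ meets its home. The system has \emph{stretch} $\rho$ if $d(j,i)\le\rho r_j$ for every client $j$ and every facility $i$ in its home.
\end{definition}

Both main theorems follow from the next one.

\begin{thm}[Structure Theorem]\label{thm:structure}
For fixed $\gamma$, there is a randomized polynomial time algorithm that outputs a $q$-fold ball system of stretch $\rho$ in each of the following settings:
\begin{enumerate}
\item all radii are equal (possibly to zero), $q=1$, and $\rho=27$;
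\item the radii are arbitrary, $q=2$, and $\rho=504$;
\item the radii are arbitrary, $q=1$, and $\rho=3780$.
\end{enumerate}
For every fixed $S\subseteq F$, with probability at least $N^{-\poly(\gamma)}$, the clients served by $S$ have $w_c$-weight at least $w_c(\{j:d(j,S)\le r_j\})$ for all $c\in[\gamma]$.
\end{thm}

\medskip\noindent\textbf{Prior Framework of Overlapping Balls:}
One of our bounds draws on the work of Gupta, Moseley, and Zhou \cite{GMZ21} on $k$-median with a constant number of side constraints. The earlier iterative rounding of \cite{KLS18} groups radii into geometric levels and keeps a disjoint family of balls. The idea of \cite{GMZ21} is to let balls of consecutive levels overlap. The balls then form two disjoint families, so the constraints are an intersection of two matroids, while a re-routed client typically descends two levels at a time. We use the same idea in setting (2). Even and odd levels form separate laminar families, and the radii shrink by two levels along each of them. This is what lowers the stretch from $3780$ to $504$. Like them, we first compute a nearly feasible structure and then repair it, in our case by re-routing to neighboring balls.

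We do not use their linear program. Its extreme points retain $O(\gamma)$ fractional variables, and exact coverage requirements leave no room to round them. Instead we solve the two-matroid problem exactly, by an algebraic method. The difficulty moves to showing that an exact solution survives the passage to a ball system.

\medskip\noindent\textbf{New Framework via Priced Pivots:}
Let $A$ be the set of clients covered by the optimum. We cluster the clients around random pivots, as in \cite{ACN08}, and serve a cluster when its pivot is in $A$. This gains some clients outside $A$ and loses some inside. If pivots are sampled in proportion to a \emph{price}, the expected price gained equals the expected price lost. That identity controls only one combination of the colors. To control all of them, we raise the prices of colors that fall behind, in the manner of Blackwell's approachability theorem \cite{Bla56}. Only a constant number of price changes are needed, so we can guess them. Each color ends with a deficit that is a small fraction of its weight on the boundary of $A$.

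A second round of pivots then merges neighboring clusters. Merging loses nothing, and we show that it recovers a fixed fraction of the boundary in every color. The two fractions depend on $\gamma$, but they affect only the running time. The stretch comes from just two rounds of clustering.

\subsection{Organization}

We define the radius levels and the clustering routine in \S\ref{sec:setup}. We bound the deficit of the first round in \S\ref{sec:basic} and the recovery of the second in \S\ref{sec:reroute}. In \S\ref{sec:balls} we build the ball system and prove Theorem \ref{thm:structure}. The approximation algorithms are in \S\ref{sec:approx}.

\section{Radius Levels and Pivot Clusterings}\label{sec:setup}

This section sets up the distance thresholds and the routine that both rounds use. Two routine proofs are deferred to Appendix \ref{app:setup}.

\subsection{Defining Radius Levels}

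In setting (1) of Theorem \ref{thm:structure}, there is a single level. Its radius $R$ is the common radius of the clients, and we put $D=0$.

In settings (2) and (3), let $\beta=8$ and $\beta=60$ respectively, so that $\beta^q\ge60$. The \emph{level} of client $j$ is the least integer $\ell$ with $r_j\le\beta^\ell$. Level $\ell$ has radius $R=\beta^\ell$, and we put $D=R$. Thus $r_j\le R<\beta r_j$.

The quantity $D$ will bound the diameter of the sets built at lower levels. Each level has three thresholds:
\[
\Delta_1=2R+3D,\qquad \Lambda=2\Delta_1+R=5R+6D,\qquad \Delta_2=2\Lambda+2R+4D=12R+16D.
\]
Whenever these symbols appear with a client, they refer to the level of that client.

\subsection{Constructing Pivot Clusterings}

Let $X$ be a set of at most $N$ \emph{items} with a reflexive symmetric relation $\sim$. The items have nonnegative integer weights $w_1,\dots,w_\gamma$, with $\sum_cw_c(X)\le N$, and each item has positive weight in some color.

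A \emph{step} chooses a remaining item $x$, called a \emph{pivot}, and removes the cluster $K(x)$ of all remaining items $y\sim x$. When no items remain, the clusters partition $X$ and no two pivots are related. For $A\subseteq X$, we write $K(A)$ for the union of the clusters whose pivots are in $A$.

A vector $\pi\ge0$ gives each item the \emph{price} $\nu(x)=\sum_c\pi_cw_c(x)$. A \emph{$\pi$-step} chooses the pivot among the remaining items with probability proportional to $\nu$. It does nothing if all remaining items have price zero. We fix the parameters
\[
\kappa=32\gamma^2,\quad \eps=\frac1\kappa,\quad b=\frac{\eps}{2\gamma},\quad \sigma=\frac{b^7}{800},\quad T=\Big\lceil\frac{2\gamma}{\sigma}\Big\rceil,\quad M=(2\kappa N)^2.
\]
Let $\Pi$ be the set of vectors whose entries have the form $u/v$, for integers $0\le u\le M$ and $1\le v\le M$.

\medskip\noindent\textbf{Algorithm 1:} \Cluster$(X,\sim,w)$
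\begin{enumerate}
\item Run $T$ \emph{epochs}. In each epoch, draw $\pi\in\Pi$ and $t\in\{0,\dots,N\}$ uniformly at random, and perform $t$ many $\pi$-steps.
\item While items remain, perform steps with arbitrary pivots.
\end{enumerate}

We assume exact sampling from rational distributions. Sampling to polynomially many bits changes the probabilities below only negligibly.

\subsection{Properties of \Cluster}

The first property is the reason for sampling by price.

\begin{prop}[Symmetry]\label{prop:sym}
Let $A,B\subseteq X$ be disjoint. Perform $\pi$-steps until a stopping rule ends the epoch. During this epoch, the expected price of the items of $B$ removed by pivots in $A$ equals the expected price of the items of $A$ removed by pivots in $B$.
\end{prop}
\begin{proof}
Consider one step with remaining set $X'$, where $\nu(X')>0$. Conditioned on the past, both expectations equal $\sum\nu(x)\nu(y)/\nu(X')$, summed over related pairs $x\in A\cap X'$ and $y\in B\cap X'$. Whether the step takes place is determined by the past, so we may sum over the at most $N$ steps.
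\end{proof}

The second property lets us analyze \Cluster{} as if it knew the optimum. A \emph{guide} is a deterministic rule that runs at most $T$ epochs. It chooses each $\pi\in\Pi$ from the history so far, and ends each epoch by a stopping rule. It may use any information, including the optimum.

\begin{prop}[Guessing]\label{prop:guide}
If a guided run is successful with probability $p$, then with probability at least $p\cdot N^{-\poly(\gamma)}$ the execution of \Cluster{} begins with a successful guided run.
\end{prop}

We also need a reverse form of Markov's inequality.

\begin{prop}\label{prop:markov}
If $\mathbb E[Z]\ge0$ and $Z\le G$ always, then $\Pr[Z\ge-\delta]\ge\delta/(G+\delta)$ for all $\delta>0$.
\end{prop}

\section{Basic Clustering Phase}\label{sec:basic}

In this section, we show that \Cluster{} nearly preserves the weight of an unknown set in every color. The \emph{boundary} $\partial A$ of $A\subseteq X$ is the set of items outside $A$ that are related to an item of $A$.

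\begin{thm}[Small Deficit]\label{thm:deficit}
For every fixed $A\subseteq X$, with probability at least $N^{-\poly(\gamma)}$, the output of \Cluster{} satisfies
\[
w_c(K(A))\ge w_c(A)-\eps\, w_c(\partial A)\qquad\text{for all } c\in[\gamma].
\]
\end{thm}

\subsection{The Guide}

A step whose pivot $x$ is in $A$ \emph{gains} the items $K(x)\setminus A$, all of which lie in $\partial A$. A step whose pivot is outside $A$ \emph{loses} the items $K(x)\cap A$. Let $e_c$ be the $w_c$-weight gained so far minus the $w_c$-weight lost so far. At the end, $e_c=w_c(K(A))-w_c(A)$. Define
\[
\Gamma_c=\max\{1,w_c(\partial A)\},\qquad s_c=\eps+\frac{e_c}{\Gamma_c},\qquad \Phi=\sum_c\frac1{s_c}.
\]
The \emph{mass} of a set $Y$ of items is $\mu(Y)=\sum_cw_c(Y)/\Gamma_c$. The total mass ever gained is at most $\mu(\partial A)\le\gamma$, and we always have $s_c\le\eps+1\le2$.

The guide maintains the following invariant between epochs:
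\begin{equation}\label{eq:inv}
s_c>0\ \text{ for all } c,\qquad \Phi\le 2\gamma/\eps .
\end{equation}
Initially $\Phi=\gamma/\eps$. The invariant implies $s_c\ge b$.

At the start of an epoch, the guide sets $\pi_c=\Gamma_c/(\Gamma_c+\kappa e_c)^2$. This vector is in $\Pi$, because $\Gamma_c+\kappa e_c=\kappa\Gamma_cs_c$ is a positive integer of size at most $2\kappa N$. Scaling all prices by $\kappa^2$ does not affect the sampling, so we may take the price to be
\[
\nu(Y)=\sum_c\frac{w_c(Y)}{\Gamma_c\,s_c^2},\qquad\text{which satisfies}\qquad \frac{\mu(Y)}4\le\nu(Y)\le\frac{\mu(Y)}{b^2}.
\]
There are two kinds of epochs. The first plays the role of the large gains that are guessed in \cite{JSS22}.
\begin{enumerate}
\item Suppose some remaining item $x\in A$ would gain mass at least $\sigma$ as the next pivot. The guide fixes such an $x$ and performs one step. The epoch \emph{succeeds} if the pivot is $x$.
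\item Otherwise, the guide performs steps until the mass gained in this epoch reaches $\sigma$ or no items remain. The epoch \emph{succeeds} if the price lost in it exceeds the price gained in it by at most $\delta=\sigma^2/b^2$.
\end{enumerate}
The guide stops when an epoch fails or no items remain. In the latter case, if no epoch failed, the run is successful.

\subsection{Analysis of an Epoch}

\begin{lem}\label{lem:epochprob}
Given \eqref{eq:inv}, an epoch succeeds with probability at least $\min\{b^2/(4N^2),\sigma/3\}$.
\end{lem}
\begin{proof}
In an epoch of the first kind, $\nu(x)\ge1/(4N)$ and $\nu(X)\le N/b^2$. This gives the first bound.

In an epoch of the second kind, every step gains mass less than $\sigma$, since the remaining set only shrinks. Hence the epoch gains mass at most $2\sigma$, and price at most $2\sigma/b^2$. Let $Z$ be the price gained minus the price lost. Proposition \ref{prop:sym} with $B=X\setminus A$ gives $\mathbb E[Z]=0$. By Proposition \ref{prop:markov}, we have $\Pr[Z\ge-\delta]\ge\sigma/(2+\sigma)\ge\sigma/3$.
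\end{proof}

\begin{lem}\label{lem:potential}
Given \eqref{eq:inv}, a successful epoch keeps every $s_c$ positive and increases $\Phi$ by at most $\sigma/2$.
\end{lem}
\begin{proof}
A successful epoch of the first kind loses nothing, so no $s_c$ decreases.

A successful epoch of the second kind loses price at most $2\sigma/b^2+\delta\le3\sigma/b^2$, and therefore mass at most $12\sigma/b^2$. Let $h_c$ be the change in $s_c$. Then
\[
\sum_c|h_c|\le2\sigma+\frac{12\sigma}{b^2}\le\frac{14\sigma}{b^2}\le\frac b2,
\]
so $s_c+h_c\ge b/2$. Moreover, $\sum_ch_c/s_c^2$ is the price gained minus the price lost, which is at least $-\delta$. Using the identity
\[
\frac1{s+h}-\frac1s=-\frac h{s^2}+\frac{h^2}{s^2(s+h)},
\]
we bound the increase in $\Phi$ by
\[
\delta+\frac2{b^3}\Big(\frac{14\sigma}{b^2}\Big)^2\le\frac{400\sigma^2}{b^7}=\frac\sigma2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deficit}]
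Every epoch except the last gains mass at least $\sigma$. So there are at most $\gamma/\sigma+1\le2\gamma/\sigma\le T$ epochs. By Lemma \ref{lem:potential} and induction, successful epochs increase $\Phi$ by at most $\gamma$ in total, and \eqref{eq:inv} continues to hold. Since $T=\poly(\gamma)$, Lemma \ref{lem:epochprob} shows that the run is successful with probability at least $N^{-\poly(\gamma)}$.

After a successful run, no items remain and $e_c>-\eps\Gamma_c$ for all $c$. This is the required bound if $w_c(\partial A)\ge1$. If $w_c(\partial A)=0$, then $e_c$ is an integer greater than $-1$, so $e_c\ge0$. Proposition \ref{prop:guide} completes the proof.
\end{proof}

\section{Recovering the Deficit}\label{sec:reroute}

In the second round, the items are clusters from the first. Some of them, forming a set $Y$, are already served. Others, forming a set $Q$, are unserved but lie near an open facility. A pivot from either set will serve its whole cluster. In this section, we show that \Cluster{} then serves a fixed fraction of the weight of $Q$ in every color.

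\begin{thm}[Recovery]\label{thm:recover}
For all fixed disjoint $Q,Y\subseteq X$, with probability at least $N^{-\poly(\gamma)}$, the output of \Cluster{} satisfies
\[
w_c(K(Q\cup Y)\setminus Y)\ge\frac{w_c(Q)}{4\gamma^2}\qquad\text{for all }c\in[\gamma].
\]
\end{thm}
\begin{proof}
Let $O=X\setminus(Q\cup Y)$. A step with pivot $x\in Q\cup Y$ \emph{recovers} the items $K(x)\setminus Y$. A step with pivot $x\in O$ \emph{wastes} the items $K(x)\cap Q$. Color $c$ is \emph{finished} once the recovered $w_c$-weight reaches $w_c(Q)/(4\gamma^2)$. Colors with $w_c(Q)=0$ are finished from the start.

In each epoch, the guide sets $\pi_c=1/w_c(Q)$ for the unfinished colors and $\pi_c=0$ for the others. The epoch succeeds as soon as another color finishes. It fails as soon as the price wasted in it exceeds $1/(2\gamma)$. No step both recovers and wastes, so these events cannot coincide. The guide stops at a failure or when all colors are finished, and hence runs at most $\gamma$ epochs.

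We claim that each epoch ends in one of these two ways. Let $c$ be unfinished, and suppose there has been no failure. Each epoch so far, including the current one, has wasted $w_c$-weight at most $w_c(Q)/(2\gamma)$. So at most half of $w_c(Q)$ is wasted, and less than a quarter is recovered. Every removed item of $Q$ is either wasted or recovered. Thus an item of positive price remains, and the next step removes an item.

Let $Z$ be the price recovered minus the price wasted in one epoch. Items of $O$ removed by pivots in $Q$ are recovered, so Proposition \ref{prop:sym} gives $\mathbb E[Z]\ge0$. Also $Z\le\nu(X)\le N$. If the epoch fails, it recovers price less than $\gamma\cdot\frac1{4\gamma^2}$, and so $Z<-1/(4\gamma)$. By Proposition \ref{prop:markov}, the epoch succeeds with probability at least $1/(8\gamma N)$.

All colors therefore finish with probability at least $(8\gamma N)^{-\gamma}$. Later steps cannot decrease the recovered weight, so Proposition \ref{prop:guide} gives the theorem.
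\end{proof}

\section{Constructing the Ball System}\label{sec:balls}

In this section, we combine the two rounds and prove Theorem \ref{thm:structure}.

\subsection{The Algorithm}

The random choices depend only on the metric, the radii, and the weights.

\medskip\noindent\textbf{Algorithm 2:} \textsc{TwoRounds}
\begin{enumerate}
\item Run \Cluster{} on the clients, where two clients are related if they have the same level and are within distance $\Delta_1$. Let $V$ be the set of pivots, and $K(v)$ the cluster of $v\in V$.
\item Label each $v\in V$ a \emph{source} or a \emph{sink}, uniformly and independently.
\item Run \Cluster{} on the sinks, where sink $v$ has weights $w_c(K(v))$, and two sinks are related if they have the same level and are within distance $\Delta_2$. Call the pivots of this run \emph{leaders}, and let $L(p)$ be the cluster of leader $p$.
\end{enumerate}

We now build one laminar family for each residue class of levels modulo $q$. For each class, we keep a partition of $F$ into \emph{groups}, initially singletons. We process the nonempty levels of the class in increasing order, as follows. A set is \emph{within distance $t$} of a point if at least one of its elements is.

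\medskip\noindent\textbf{Algorithm 3:} \textsc{BuildLevel}
\begin{enumerate}
\item For each $v\in V$ of this level, let $B(v)$ be the union of the groups within distance $R$ of $v$ if $v$ is a sink, and within distance $R+D$ of $v$ if $v$ is a source.
\item The \emph{ports} are the nonempty sets $B(v)$ of sources, together with the groups that lie in no set $B(v)$.
\item For each leader $p$ of this level, let $B^*(p)$ be the union of the sets $B(v)$ for $v\in L(p)$ and of all ports within distance $\Lambda$ of $p$.
\item The home of each client in $K(v)$ is $B(v)$ if $v$ is a source, and $B^*(p)$ if $v\in L(p)$.
\item The new groups are the nonempty sets $B^*(p)$ and the ports that lie in none of them.
\end{enumerate}

Step (4) is the re-routing step. The clients of a sink keep their own facilities $B(v)$, and can also use the other facilities collected by their leader.

\subsection{Analysis of Re-Routing Distance}

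\begin{lem}\label{lem:geometry}
At the start of each level, the groups partition $F$ and have diameter at most $D$. The nonempty homes of each residue class form a laminar family. Every client is at distance at most $27R+36D$ from each facility in its home.
\end{lem}
\begin{proof}
Initially the groups are singletons. Assume that the first statement holds at the start of a level.

If one group were used for both $B(v)$ and $B(v')$, then $d(v,v')\le2(R+D)+D=\Delta_1$. Distinct pivots are unrelated, so the sets $B(v)$ are disjoint. Each facility of $B(v)$ is at distance at most $R+D$ from $v$ if $v$ is a sink, and at most $R+2D$ if $v$ is a source. In particular, every port has diameter at most $2R+4D$.

If one port were within distance $\Lambda$ of two leaders, they would be at distance at most $2\Lambda+2R+4D=\Delta_2$. So the sets $B^*(p)$ are disjoint as well. Steps (1) and (3) thus coarsen the partition of $F$ in turn, and each nonempty home is a part of one of these partitions. This proves laminarity.

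Each facility of $B^*(p)$ is at distance at most
\[
\max\{\Delta_2+R+D,\ \Lambda+2R+4D\}=13R+17D
\]
from $p$. Hence the new groups have diameter at most $26R+34D\le60R$. In settings (2) and (3), the next level of the class has $D\ge\beta^qR\ge60R$, which completes the induction.

Finally, consider a client in $K(v)$. If $v$ is a source, the distance to any facility of its home is at most $\Delta_1+R+2D=3R+5D$. If $v\in L(p)$, it is at most $\Delta_1+\Delta_2+13R+17D=27R+36D$.
\end{proof}

The stretch is therefore $27$ in setting (1). In the other settings it is at most $63\beta$, which is $504$ for $\beta=8$ and $3780$ for $\beta=60$.

\subsection{Putting it all Together: Proof of Theorem \ref{thm:structure}}

It remains to bound the coverage. Fix $S\subseteq F$, which we may assume is nonempty, and let
\[
A=\{j\in C:d(j,S)\le R\}.
\]
This set contains every client with $d(j,S)\le r_j$. For $v\in V\cap A$, the set $B(v)$ meets $S$ under either label. So $S$ serves all of $K(A)$, whatever happens after the first round.

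Let $e_c=w_c(K(A))-w_c(A)$. By Theorem \ref{thm:deficit}, with probability at least $N^{-\poly(\gamma)}$,
\begin{equation}\label{eq:deficit}
e_c\ge-\eps\,w_c(\partial A)\qquad\text{for all }c.
\end{equation}
We fix such an outcome of the first round. For $V'\subseteq V$, write $\bar w_c(V')=\sum_{v\in V'}w_c(K(v))$. Define
\[
U=\{v\in V\setminus A:d(v,S)\le\Lambda\},\qquad H=\{v\in V:d(v,S)\le R+D\}.
\]

\begin{lem}\label{lem:near}
For all $c$, we have $\bar w_c(U)\ge w_c(\partial A)-e_c$.
\end{lem}
\begin{proof}
We have $K(A)\subseteq A\cup\partial A$, so the clients of $(A\cup\partial A)\setminus K(A)$ have weight $w_c(\partial A)-e_c$. Each of them is at distance at most $\Delta_1+R$ from $S$. Its pivot lies outside $A$ and is at distance at most $2\Delta_1+R=\Lambda$ from $S$. Hence that pivot is in $U$.
\end{proof}

For each $u\in U\setminus H$, fix a facility $i(u)\in S$ with $d(u,i(u))\le\Lambda$. At most one pivot of the same level as $u$ is within distance $R+D$ of $i(u)$, because $2(R+D)\le\Delta_1$. If it exists, we call it $h(u)$, and note that $h(u)\in H$. None of these objects depends on the labels. Now let
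\begin{align*}
U_1&=\{u\in U\cap H: u\text{ is a source}\},\\
U_2&=\{u\in U\setminus H: u\text{ is a sink, and }h(u)\text{ is a source or does not exist}\}.
\end{align*}

\begin{lem}\label{lem:labels}
With probability at least $7^{-\gamma}$, we have $\bar w_c(U_1\cup U_2)\ge\bar w_c(U)/8$ for all $c$.
\end{lem}
\begin{proof}
Each $u\in U$ belongs to $U_1\cup U_2$ with probability at least $1/4$. Also $\bar w_c(U_1\cup U_2)\le\bar w_c(U)$. By Proposition \ref{prop:markov}, the inequality for a single color holds with probability at least $1/7$.

Encode the labels by independent bits, where the bit of $v$ is one if $v\in H$ is a source or $v\notin H$ is a sink. The $\gamma$ events are all increasing in these bits. Harris's inequality \cite{Har60} states that increasing events of independent bits hold together with probability at least the product of their probabilities.
\end{proof}

We fix such labels, and let $Y$ be the set of sinks in $A$.

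\begin{lem}\label{lem:served}
The set $S$ serves $K(u)$ for every $u\in U_1$. If a leader $p$ belongs to $U_2\cup Y$, then $S$ serves $K(v)$ for every $v\in L(p)$.
\end{lem}
\begin{proof}
A pivot $u\in U_1$ is a source within distance $R+D$ of $S$, so $B(u)$ meets $S$. If $p\in Y$, then $B(p)\subseteq B^*(p)$ meets $S$.

Now let $p\in U_2$. Suppose that $i(p)\in B(v)$ for a sink $v$ of this level. Then $d(v,i(p))\le R+D$, so $v=h(p)$. This contradicts the definition of $U_2$. Hence $i(p)$ lies in a port. That port is within distance $\Lambda$ of $p$, so $i(p)\in B^*(p)$.
\end{proof}

Apply Theorem \ref{thm:recover} to the second round, with $Q=U_2$. With probability at least $N^{-\poly(\gamma)}$, the sinks outside $A$ whose leaders are in $U_2\cup Y$ have weight at least $\bar w_c(U_2)/(4\gamma^2)$ in every color $c$. By Lemma \ref{lem:served}, their clusters are served, and so are the clusters of $U_1$. All these clusters are distinct and lie outside $K(A)$. The served weight of color $c$ is therefore at least
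\[
w_c(A)+e_c+\bar w_c(U_1)+\frac{\bar w_c(U_2)}{4\gamma^2}\ \ge\ w_c(A)+e_c+\eps\,\bar w_c(U),
\]
where we used Lemma \ref{lem:labels} and $\eps=1/(32\gamma^2)$.

If $e_c\ge0$, this is at least $w_c(A)$. If $e_c<0$, Lemma \ref{lem:near} gives $\bar w_c(U)\ge w_c(\partial A)$, and \eqref{eq:deficit} gives the same conclusion. Multiplying the probabilities of the three events we conditioned on proves Theorem \ref{thm:structure}. \qed

\section{From Ball Systems to Approximation}\label{sec:approx}

In this section, we solve the problem on a ball system exactly. We use the following form of the exact matroid intersection algorithm of Camerini, Galbiati, and Maffioli \cite{CGM92}. A proof is included in Appendix \ref{app:exact}.

\begin{thm}[Exact Matroid Intersection]\label{thm:exact}
Fix $t$. Suppose we are given two linear matroids on a set $E$, represented over the same field, labels $a(e)\in\mathbb Z_{\ge0}^t$ in unary, and a target $a^*$. There is a randomized polynomial time algorithm that, with high probability, finds a common independent set $J$ with $a(J)=a^*$ if one exists.
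\end{thm}

\subsection{Optimizing over a Ball System}

Each laminar family uses up one of the two matroids. So we can afford either two families, or one family and a matroid on the facilities.

\begin{lem}\label{lem:solve}
Suppose we are given a $1$-fold ball system and a linear matroid $\mathcal I$, or a $2$-fold ball system and $\mathcal I=\{S:|S|\le k\}$. In randomized polynomial time we can find, with high probability, a set $S\in\mathcal I$ that serves weight at least $m_c$ in every color $c$, if one exists.
\end{lem}
\begin{proof}
Add all singletons to each laminar family, so that every other set is partitioned by its children. We regard sets of different families as distinct. Let $w(B)\in\mathbb Z_{\ge0}^\gamma$ be the total weight of the clients whose home is $B$.

The ground set $E$ contains the facilities, an element $\mathrm{idle}_B$ for each set $B$, and an element $\mathrm{up}_B$ for each set $B$ that has a parent. Each set $B$ has two classes of elements. Its \emph{in-class} contains $\mathrm{idle}_B$, the elements $\mathrm{up}_{B'}$ for the children $B'$ of $B$, and the facility $i$ if $B=\{i\}$. Its \emph{out-class} contains $\mathrm{idle}_B$ and, if it exists, $\mathrm{up}_B$.

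For $q=1$, the first matroid allows at most one element from each in-class. The second allows at most one element from each out-class, and requires the chosen facilities to be in $\mathcal I$. For $q=2$, the first matroid imposes the in-classes of the first family and the out-classes of the second. The second matroid imposes the remaining classes. In each matroid the classes are disjoint, and out-classes contain no facilities. So both matroids are linear, over any field that represents $\mathcal I$.

The label of an element has $\gamma+2$ coordinates. The first $\gamma$ are the sum of $w(B)$ over the sets $B$ whose in-class contains it as an element other than $\mathrm{idle}_B$. The next coordinate counts the in-classes that contain it. The last is one for a facility and zero otherwise. We apply Theorem \ref{thm:exact} to all of the polynomially many targets that meet the requirements $m_c$, use every in-class, and, for $q=2$, use at most $k$ facilities.

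Suppose that $J$ is found, and let $S=J\cap F$. Then $S\in\mathcal I$. Call $B$ \emph{active} if $\mathrm{idle}_B\notin J$. An active singleton is contained in $S$. Any other active set has a child $B'$ with $\mathrm{up}_{B'}\in J$, and the out-class of $B'$ forces $B'$ to be active. By induction, $S$ meets every active set. The first $\gamma$ coordinates of $a(J)$ are the total weight of the active sets, so $S$ meets the requirements.

Conversely, suppose $S\in\mathcal I$ meets the requirements. Let $J$ contain $S$ and the elements $\mathrm{idle}_B$ for all sets $B$ disjoint from $S$. For every non-singleton set that meets $S$, add $\mathrm{up}_{B'}$ for one child $B'$ that meets $S$. Then $J$ is a common independent set, and its label is one of our targets.
\end{proof}

\subsection{Putting it all Together: The Approximation Algorithms}

\begin{proof}[Proof of Theorems \ref{thm:matroid} and \ref{thm:priority}]
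The optimal value $\alpha^*$ is zero or one of the ratios $d(i,j)/r_j$. We try each candidate $\alpha$, using radii $\alpha r_j$. For $\alpha=0$ the radii are equal, so we use setting (1), adding an empty second family if $q=2$.

For each candidate, we run the algorithm of Theorem \ref{thm:structure} independently $N^{\poly(\gamma)}$ times, and apply Lemma \ref{lem:solve} to each ball system. We output the best feasible set found.

Consider $\alpha=\alpha^*$ and an optimal set $S^*$. With high probability, in some trial $S^*$ serves weight at least $m_c$ in every color. In that trial, Lemma \ref{lem:solve} finds a set $S\in\mathcal I$ that does the same. Every client $j$ served by $S$ has $d(j,S)\le\rho\alpha^*r_j$. Setting (1) gives Theorem \ref{thm:matroid}, and settings (2) and (3) give Theorem \ref{thm:priority}.
\end{proof}

\begin{remark}\label{rem:general}
The algorithms can also respect a constant number of knapsack constraints with unary weights, by giving each one a coordinate of the labels.

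For equal radii, we may further replace each nonempty home by the final group that contains it. This changes only the home of a source $v$ with $B(v)\subseteq B^*(p)$. Its clients are at distance at most $3R$ from $B(v)$, which lies within $7R$ of $p$. So they are at distance at most $3R+7R+13R\le27R$ from every facility of $B^*(p)$. The homes are now disjoint, and choosing $S$ becomes a special case of the \textsc{Cover-Promise} problem of \cite{AVZ22}. Hence the factor $O(2^\gamma)$ in their reduction can be replaced by $27$ for every down-closed family, if the reduction may be randomized.
\end{remark}

\begin{thebibliography}{AAKZ22}

\bibitem[AAKZ22]{AAKZ22} G.~Anegg, H.~Angelidakis, A.~Kurpisz, and R.~Zenklusen. A technique for obtaining true approximations for $k$-center with covering constraints. \emph{Math.\ Program.}, 2022.

\bibitem[ACN08]{ACN08} N.~Ailon, M.~Charikar, and A.~Newman. Aggregating inconsistent information: ranking and clustering. \emph{J.~ACM}, 2008.

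\bibitem[AVZ22]{AVZ22} G.~Anegg, L.~Vargas Koch, and R.~Zenklusen. Techniques for generalized colorful $k$-center problems. In \emph{ESA}, 2022. arXiv:2207.02609.

\bibitem[BCCN21]{BCCN21} T.~Bajpai, D.~Chakrabarty, C.~Chekuri, and M.~Negahbani. Revisiting priority $k$-center: fairness and outliers. In \emph{ICALP}, 2021.

\bibitem[BIPV19]{BIPV19} S.~Bandyapadhyay, T.~Inamdar, S.~Pai, and K.~Varadarajan. A constant approximation for colorful $k$-center. In \emph{ESA}, 2019.

\bibitem[Bla56]{Bla56} D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific J.\ Math.}, 1956.

\bibitem[CGM92]{CGM92} P.~M. Camerini, G.~Galbiati, and F.~Maffioli. Random pseudo-polynomial algorithms for exact matroid problems. \emph{J.~Algorithms}, 1992.

\bibitem[CLLW16]{CLLW16} D.~Z. Chen, J.~Li, H.~Liang, and H.~Wang. Matroid and knapsack center problems. \emph{Algorithmica}, 2016.

\bibitem[CN19]{CN19} D.~Chakrabarty and M.~Negahbani. Generalized center problems with outliers. \emph{ACM Trans.\ Algorithms}, 2019.

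\bibitem[CS24]{CS24} C.~Chekuri and J.~Song. Colorful priority $k$-supplier. arXiv preprint, 2024.

\bibitem[GMZ21]{GMZ21} A.~Gupta, B.~Moseley, and R.~Zhou. Structural iterative rounding for generalized $k$-median problems. In \emph{ICALP}, 2021. arXiv:2009.00808.

\bibitem[Har60]{Har60} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc.\ Cambridge Philos.\ Soc.}, 1960.

\bibitem[HPST19]{HPST19} D.~G. Harris, T.~Pensyl, A.~Srinivasan, and K.~Trinh. A lottery model for center-type problems with outliers. \emph{ACM Trans.\ Algorithms}, 2019.

\bibitem[HS86]{HS86} D.~S. Hochbaum and D.~B. Shmoys. A unified approach to approximation algorithms for bottleneck problems. \emph{J.~ACM}, 1986.

\bibitem[JSS22]{JSS22} X.~Jia, K.~Sheth, and O.~Svensson. Fair colorful $k$-center clustering. \emph{Math.\ Program.}, 2022.

\bibitem[KLS18]{KLS18} R.~Krishnaswamy, S.~Li, and S.~Sandeep. Constant approximation for $k$-median and $k$-means with outliers via iterative rounding. In \emph{STOC}, 2018.

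\end{thebibliography}

\appendix

\section{Missing Proofs from \S\ref{sec:setup}}\label{app:setup}

\begin{proof}[Proof of Proposition \ref{prop:guide}]
Record a guided run by listing the price vector and the pivots of each epoch. An epoch has at most $N$ pivots. Fix a record with $s\le T$ epochs. \Cluster{} draws its $s$ price vectors and $s$ epoch lengths with probability $(|\Pi|(N+1))^{-s}$. Given these draws, it chooses the recorded pivots with the same probability as the guided run does.

The guide is deterministic, so no complete record is a prefix of another. The corresponding events for \Cluster{} are therefore disjoint, and we may sum over the successful records. Finally, $|\Pi|\le(M+1)^{2\gamma}$ and $T=\poly(\gamma)$, so $(|\Pi|(N+1))^T\le N^{\poly(\gamma)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:markov}]
Let $p=\Pr[Z\ge-\delta]$. Then $0\le\mathbb E[Z]\le pG-(1-p)\delta$, and we solve for $p$.
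\end{proof}

\section{Missing Proof from \S\ref{sec:approx}}\label{app:exact}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $M_1$ and $M_2$ be the representing matrices, with columns indexed by $E$. Let $\Theta$ be a matrix of distinct indeterminates. Let $\Xi$ be the diagonal matrix with entries $\xi_ez^{a(e)}$, where the $\xi_e$ and $z=(z_1,\dots,z_t)$ are further indeterminates. Expanding by principal minors gives
\[
\det(I+\Xi M_1^{\top}\Theta M_2)=\sum_{J\subseteq E}\Big(\prod_{e\in J}\xi_e\Big)\,z^{a(J)}\,\det(M_{1,J}^{\top}\Theta M_{2,J}),
\]
where $M_{1,J}$ and $M_{2,J}$ consist of the columns in $J$. The last determinant is a nonzero polynomial in $\Theta$ exactly when both submatrices have full column rank. Different sets $J$ have different monomials in $\xi$. So the coefficient of $z^{a^*}$ is nonzero exactly when a solution exists.

This coefficient has degree at most $2|E|$ in $\xi$ and $\Theta$. By the Schwartz--Zippel lemma, we can test whether it is zero by substituting random values, from an extension field if necessary. The determinant then has polynomial degree in a fixed number of variables, and we compute it by interpolation.

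To find a solution, go through the elements, and delete each one whose deletion leaves a solution. The elements that survive form a solution.
\end{proof}

\end{document}
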